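\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Diff}{Diff}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}


\begin{document}
\title[The index conjecture for $3$-fold pairs in char $p>5$]{On the index of klt Calabi--Yau $3$-fold pairs in characteristic $p>5$}
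\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the index conjecture for klt $3$-fold pairs with nonzero boundary in every characteristic $p>5$. For a DCC set $I\subseteq[0,1)\cap\Q$ there is a positive integer $N=N(p,I)$ with the following property. If $(X,B)$ is a projective klt $3$-fold pair over an algebraically closed field of characteristic $p$, with $B\neq0$, coefficients in $I$ and $K_X+B\equiv0$, then $N(K_X+B)\sim0$. We assume no relation between $p$ and $I$, and $X$ need not be of Fano type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If a projective log canonical pair $(X,B)$ has $K_X+B\equiv0$, then abundance predicts that $N(K_X+B)$ is a principal divisor for some $N>0$. The least such $N$ is the \emph{index} of the pair. Uniform bounds for the index are needed in the theory of complements and for effective Iitaka fibrations.

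\begin{conjecture}[Index Conjecture]\label{con:index}
Fix a dimension $n$ and a DCC set $I\subseteq[0,1]\cap\Q$. Then the projective log canonical $n$-dimensional pairs $(X,B)$ with coefficients in $I$ and $K_X+B\equiv0$ have bounded index.
\end{conjecture}

In characteristic $0$ the case of terminal $3$-folds is due to Kawamata and Morrison \cite{Kaw86,Mor86}. Dimension $3$ was completed by C.~Jiang, Y.~Xu and H.~Liu \cite{Jia21,Xu19,JL21}, and a proof in all dimensions is given in the recent preprint \cite{OAI26}.

Less is known in characteristic $p$. For surfaces there are the boundedness theorems of Alexeev \cite{Ale94}, and explicit bounds for $p>42$ in \cite{Surf26}. In dimension $3$, X.~Jiang \cite[Theorem 1.1]{Jia26} bounds complements, and hence the index, when $X$ is of Fano type, the coefficients are hyperstandard, and $p$ exceeds a constant that depends on the coefficients. He credits several of the results of that paper to earlier work of J.~Liu. Our main theorem has no Fano type hypothesis and holds as soon as $p>5$.

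\begin{theorem}\label{thm:main}
Fix a prime $p>5$ and a DCC set $I\subseteq[0,1)\cap\Q$. There is a positive integer $N=N(p,I)$ with the following property. Let $(X,B)$ be a klt pair over an algebraically closed field of characteristic $p$ such that
\begin{enumerate}
\item $X$ is projective of dimension $3$,
\item $B\neq0$ and its coefficients lie in $I$, and
\item $K_X+B\equiv0$.
\end{enumerate}
Then $N(K_X+B)\sim0$.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $Y$ be a projective klt $3$-fold with $K_Y\equiv0$ over an algebraically closed field of characteristic $p>5$.
\begin{enumerate}
\item If some divisor over $Y$ has log discrepancy $a<1$, then the index of $Y$ is bounded in terms of $p$ and $a$.
\item Suppose that $K_Y\sim0$, and that a cyclic group of order $m$ prime to $p$ acts on $Y$, faithfully on $H^0(Y,K_Y)$. If a nontrivial element fixes a divisor pointwise, then $m$ is bounded in terms of $p$.
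\end{enumerate}
\end{corollary}

\begin{remark}
Theorem \ref{thm:main} is not the whole of Conjecture \ref{con:index} in dimension $3$. We do not treat non-klt pairs, and for $B=0$ we obtain only Corollary \ref{cor:main}(1). Our bound is not explicit and may depend on $p$.
\end{remark}

The proof in characteristic $0$ passes to a Mori fiber space and applies boundedness of complements and the canonical bundle formula \cite{Xu19}. For conic bundles in characteristic $p$, that formula holds when the coefficients exceed $2/p$ \cite{CTX15}. It fails for smaller coefficients, because the boundary can be inseparable over the base \cite{Wit21}. Much of our work goes into this case. On the way we prove a criterion for effective birationality in every dimension (Proposition \ref{pro:birational}). We also show that the base of a $3$-fold conic bundle is klt when $p>5$ (Theorem \ref{thm:base}), which is false for $p=2,3$ \cite{Tan20}.

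\medskip
\noindent\textbf{Idea of the proof of Theorem \ref{thm:main}.}
We look for a big effective divisor $D$ containing $\Supp B$ whose $\Q$-linear system has bounded multiplicity at some smooth point. Adjunction bounds the volume of $D$ from below. Kneser's addition theorem, applied to the extension $k(X)/k(X)^q$, turns these two bounds into effective birationality. The pairs are then birationally bounded, and nonvanishing on the generic member of each family bounds the index.

On a Mori fiber space over a point or a curve, $D$ exists because small perturbations of $B$ remain klt. Over a surface $Z$, we show that either $Z$ has a birational linear system of bounded degree, which again produces $D$, or $Z$ is a Du Val surface with $K_Z\equiv0$. In the second case we bound the index directly.

\section{Preliminaries}

We fix an uncountable algebraically closed field $k$ of characteristic $p>5$. Every pair in Theorem \ref{thm:main} is defined over a countable algebraically closed field, which embeds in $k$. Extending the ground field does not change the index, so it is enough to work over $k$. Varieties are over $k$ unless we say otherwise. A quantity is \emph{bounded} if it is bounded in terms of $k$, $I$ and any constants named in the statement.

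We follow \cite{Kol13} for singularities of pairs. We write $A_{X,B}(E)$ for the log discrepancy of a divisor $E$ over $X$, and say that $(X,B)$ is $\varepsilon$-lc if $A_{X,B}(E)\geq\varepsilon$ for all $E$. The least positive element of $I$ is denoted by $\delta$.

\begin{definition}
A \emph{Calabi--Yau pair} is a projective klt pair $(X,B)$ with rational coefficients and $K_X+B\equiv0$.
\end{definition}

\subsection{The minimal model program}
We use log resolutions of $3$-folds \cite{CP08} and the MMP for $3$-folds over $k$ \cite{Bir16,BW17,Wal18}. This includes $\Q$-factorial dlt models, extraction of divisors of log discrepancy at most $1$ over klt pairs, Mori fiber spaces, and minimal models of dlt pairs with effective log canonical divisor. Negative extremal rays of a klt $3$-fold pair have length at most $6$ \cite[Theorem 1.1]{BW17}. For surfaces we use the MMP over arbitrary fields \cite{Tan18}, and the cone and contraction theorems for all normal $\Q$-factorial surfaces over $k$ \cite{Tan14}.

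Any MMP on a Calabi--Yau pair $(X,B)$ is crepant for $K_X+B$. It therefore preserves the index and all log discrepancies.

\begin{theorem}[{\cite[Theorems 3 and 4]{Wit21}}]\label{thm:wit}
Let $(X,\Delta)$ be a projective klt $3$-fold pair over an algebraically closed field of characteristic $p>5$. If $K_X+\Delta$ is pseudo-effective, then $\kappa(K_X+\Delta)\geq0$. If it is nef of nef dimension at most $2$, then it is semiample.
\end{theorem}

In particular $K_X+B\sim_\Q0$ for every $3$-dimensional Calabi--Yau pair.

\subsection{DCC sets and adjunction}
Let $(X,S+\sum b_iB_i)$ be log canonical, with $S$ prime. The different on the normalization $S^\nu$ defines a log canonical pair, and its coefficients are $1$ or of the form
\begin{equation}\label{eqn:different}
\frac{m-1+\sum l_ib_i}{m},\qquad m\in\mathbb Z_{>0},\quad l_i\in\mathbb Z_{\geq0}.
\end{equation}
If the $b_i$ lie in a DCC set, then so do these numbers. This holds over any field \cite[Section 2]{Das18}.

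\begin{theorem}\label{thm:acc}
Fix a DCC set $J\subseteq[0,1]$, and consider pairs with coefficients in $J$.
\begin{enumerate}
\item Log canonical thresholds of divisors with coefficients in $J$ satisfy the ACC on $3$-folds over $k$, and in dimension at most $2$ over arbitrary fields.
\item The coefficients of projective log canonical pairs with $K+B\equiv0$ form a finite set, for surfaces over $k$ and for curves over arbitrary fields.
\item The volumes of projective log canonical pairs with $K+B$ nef and big have a positive lower bound, for surfaces over $k$ and for curves over arbitrary fields.
\item For fixed $\varepsilon>0$, the projective $\varepsilon$-lc surfaces over $k$ that have $K\equiv0$ and are not Du Val form a bounded family.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem 1.10]{Bir16} together with \cite[Lemma 5.2 and Theorem 6.1]{Das18}. Part (2) is \cite[Proposition 11.7]{Bir16} and \cite[Proposition 5.4]{Das18}. For (3) on surfaces see \cite{Ale94} and \cite[Theorem 2]{HK19}. On a curve $C$, the degree over $H^0(C,\OO_C)$ has the form $2g-2+\sum n_ib_i$ and lies in a DCC set. Part (4) is a case of \cite[Theorem 6.9]{Ale94}.

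\subsection{Kneser's theorem}
For $F$-subspaces $S,T$ of a field $K\supseteq F$, let $ST$ be the $F$-span of the products $st$.

\begin{theorem}[{\cite[Theorem 3]{BSZ18}}]\label{thm:kneser}
Let $S$ and $T$ be nonzero and of finite dimension. Then either $\dim ST\geq\dim S+\dim T-1$, or $ST$ is stable under multiplication by a subfield of $K$ that strictly contains $F$.
\end{theorem}

The extension $K/F$ is allowed to be inseparable, which is essential for us.

\section{Multiplicities and effective birationality}

\begin{definition}
Let $D$ be a $\Q$-divisor on a normal projective variety $X$. For a smooth closed point $x$, put
\[
\tau_x(D)=\sup\{\mult_xG\mid 0\leq G\sim_\Q D\},\qquad \tau(D)=\inf_x\tau_x(D).
\]
\end{definition}

Adding an effective divisor to $D$ does not decrease $\tau_x(D)$. Counting jets gives $\vol(D)\leq\tau(D)^{\dim X}$ for big $D$.

\begin{proposition}\label{pro:birational}
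Fix positive integers $n,T$ and a real number $v>0$. There is a positive integer $b$ with the following property. If $D$ is a Weil divisor on a normal projective $\Q$-factorial $n$-fold $X$ with $\vol(D)\geq v$ and $\tau(D)<T$, then $|K_X+bD|$ defines a birational map.
\end{proposition}

\begin{proof}
Let $K=k(X)$, and let $q=p^e$ be sufficiently large in terms of $X$ and $D$. Put $\theta=v/(2\,n!\,T^n)$ and $j=\lceil2/\theta\rceil$.

\emph{Step 1: $H^0(X,(j+1)qD)$ spans $K$ over $K^q$.}
Choose $x$ with $\tau_x(D)<T$. Let $m=\lfloor q/T\rfloor$ and $V=H^0(X,mD)$. Nonzero elements of $V$ vanish to order less than $q$ at $x$. So, after trivializing $D$ at $x$, the space $V$ injects into $\OO_x/\m_x^{[q]}$. This quotient is the fiber of the free $\OO_x^q$-module $\OO_x$, so a $k$-basis of $V$ is linearly independent over $K^q$.

Divide $V$ by one of its nonzero elements, and let $S\subseteq K$ be the $K^q$-span of the result. Then $1\in S$. Since $q\gg0$, the space $S$ generates the field $K$, and
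\[
\dim_{K^q}S=\dim_kV\geq\theta q^n=\theta\,[K:K^q].
\]

We claim that $S^j=K$. Let $H$ be the field $\{h\in K\mid hS^j\subseteq S^j\}$, and suppose that $H\neq K$. Then $U=SH$ has dimension $u\geq2$ over $H$. For $i\leq j$, the stabilizer of $U^i$ stabilizes $U^j=S^j$, so it equals $H$. Repeated use of Theorem \ref{thm:kneser} over $H$ gives
\[
\dim_HU^j\geq j(u-1)+1>ju/2.
\]
Hence $\dim_{K^q}S^j>j\theta q^n/2\geq q^n$, which is impossible. So $H=K$ and $S^j=K$.

Thus $H^0(X,jmD)$ spans $K$ over $K^q$. Multiplying by a nonzero section of $((j+1)q-jm)D$ completes the step.

\emph{Step 2: jets at two points.}
Put $c=j+1$ and $r=n+2$. By Step 1, $H^0(X,cqD)$ surjects onto $\OO_y/\m_y^{[q]}$ for general $y$, so it separates $(q-1)$-jets at $y$. Taking products, $H^0(X,rcqD)$ separates $r(q-1)$-jets. Note that
\[
r(q-1)\geq(n+1)q\qquad\text{and}\qquad \m_y^{(n+1)q}\subseteq(\m_y^2)^{[q]}.
\]

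In particular, $rcqD$ has a nonzero section of order at least $(n+1)q$ at $y$. Consider the pairs $(y,z)$ for which some such section does not vanish at $z$. They form a dense constructible subset of $X\times X$, so a general pair lies in this set and in its transpose. For such a pair, multiplication by these sections shows that
\[
H^0(X,2rcqD)\longrightarrow\OO_y/(\m_y^2)^{[q]}\oplus\OO_z/(\m_z^2)^{[q]}
\]
is surjective. Put $b=2rc+1$. Multiplying by a fixed nonzero section of $K_X+qD$, we get the same surjectivity for $H^0(X,K_X+qbD)$.

\emph{Step 3: the trace map.}
We conclude as in \cite{MS14}. On the smooth locus, the trace
\[
F^e_*\OO_X(K_X+qbD)\longrightarrow\OO_X(K_X+bD)
\]
is surjective. For any ideal $\mathfrak a$, it sends sections vanishing along $\mathfrak a^{[q]}$ to sections vanishing along $\mathfrak a$. So $H^0(X,K_X+bD)$ surjects onto $\OO_y/\m_y^2\oplus\OO_z/\m_z^2$. The associated map is generically injective and generically unramified, hence birational.
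\end{proof}

\section{Singularities of Calabi--Yau pairs}

For $3$-folds with big boundary, the next lemma is \cite[Theorem 7.1]{Das18}, which adapts \cite[Lemma 6.1]{HMX14}. We also need it for surfaces over imperfect fields, so we recall the argument.

\begin{lemma}\label{lem:gap}
For every DCC set $J\subseteq[0,1]$ there is a rational number $\eta\in(0,1)$ with the following property. Let $(X,B)$ be a Calabi--Yau pair with coefficients in $J$, where $X$ is a $3$-fold over $k$ or a surface over any field. If $\Phi\geq(1-\eta)B$ and $\Phi\sim_\Q B$, then $(X,\Phi)$ is klt.
\end{lemma}

\begin{proof}
Take a sequence of counterexamples with $\eta\to0$. We omit the index of the sequence. After replacing $\Phi$ by a convex combination of $\Phi$ and $B$, the pair $(X,\Phi)$ is log canonical but not klt.

Let $(Y,\Psi)$ be a $\Q$-factorial dlt model, and put $S=\sum S_j=\lfloor\Psi\rfloor$. Write the pullback of $K_X+B$ as $K_Y+\Gamma+\sum a_jS_j$, where $\Gamma$ has no component in $S$. Then $a_j<1$, the coefficients of $\Gamma$ lie in $J$, and $\Psi\geq(1-\eta)\Gamma+S$.

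A $(K_Y+\Psi-S)$-MMP ends with a Mori fiber space on which $S$ is relatively ample. Restrict to its generic fiber $F$. There all these divisors are numerically proportional, and
\[
K_F+\Gamma+S\equiv\sum(1-a_j)S_j
\]
is ample. Since $K_F+\Psi\equiv0$, we get $\Gamma\neq0$ and
\[
K_F+(1-t)\Gamma+S\equiv0\qquad\text{for some }0<t\leq\eta.
\]
The pair $(F,(1-\eta)\Gamma+S)$ is log canonical. By Theorem \ref{thm:acc}(1), so is $(F,\Gamma+S)$ once $\eta$ is small. We may assume that $t$ is strictly decreasing along the sequence.

If $\dim F=1$, keep the pair $(F,(1-t)\Gamma+S)$. Otherwise apply adjunction to a component of $S$, which meets the ample divisor $\Gamma$. In both cases we get numerically trivial log canonical pairs on curves, or on surfaces over $k$, with coefficients in a DCC set. By \eqref{eqn:different}, one coefficient is
\[
\frac{m-1+f+(1-t)g}{m}<1,
\]
where $f\geq0$ and $g>0$ lie in fixed DCC sets.

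By Theorem \ref{thm:acc}(2) we may assume that this number is constant. Then $m$ is bounded. On a subsequence, $m$ is constant and $f,g$ are nondecreasing, so the number is strictly increasing. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:mult}
Let $(X,B)$ be a $\Q$-factorial Calabi--Yau $3$-fold pair with coefficients in $J$, and put $C=3/\eta$.
\begin{enumerate}
\item We have $\tau(B)\leq C$ and $\vol(B)\leq C^3$.
\item Let $X\to Z$ be a contraction onto a curve, with generic fiber $F$. Then $\vol(B|_F)\leq C^2$. Moreover, let $F_x$ be the fiber through a very general point $x$, and let $mB$ be Cartier. Then nonzero sections of $\OO_X(mB)|_{F_x}$ have order at most $mC$ at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $0\leq G\sim_\Q B$ has multiplicity at least $C$ at a smooth point, then $(X,(1-\eta)B+\eta G)$ is not klt. This proves (1).

In (2), the extension $\Lambda=k(X)$ of $k(Z)$ is separable, since $k(Z)$ is algebraically closed in $\Lambda$ and has transcendence degree one over $k$. So $(F_\Lambda,B|_{F_\Lambda})$ is a Calabi--Yau pair over $\Lambda$, and the diagonal gives a smooth rational point on it. The argument for (1) bounds the multiplicities at this point by $C$, and hence the volume by $C^2$.

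For fixed $m$ and $j$, the existence of a nonzero section on $F_x$ of order at least $j$ at $x$ is a constructible condition on $x$. At the generic point of $X$ it is the same condition for $F_\Lambda$ and the diagonal point. The last assertion follows.
\end{proof}

\begin{proposition}\label{pro:eps}
There is a rational number $\varepsilon=\varepsilon(I)\in(0,1)$ such that every Calabi--Yau $3$-fold pair with coefficients in $I$ is $\varepsilon$-lc. The boundary may be zero.
\end{proposition}

\begin{proof}
Suppose that there is a sequence of pairs with divisors $E$ whose log discrepancies $a<1/2$ strictly decrease to $0$. Adding the numbers $1-a$ to $I$ gives a DCC set $J$.

Extract $E$ on a $\Q$-factorial crepant model, with boundary $(1-a)E+B'$. A $(K+B')$-MMP ends with a Mori fiber space on which $E$ is relatively ample. Let $F$ be its generic fiber and $d=\dim F$. By Theorem \ref{thm:acc}(2) we may assume that $d\geq2$. By Theorem \ref{thm:acc}(1) we may assume that $(F,E+B')$ is log canonical.

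Since $K_F+E+B'\equiv aE$, adjunction and Theorem \ref{thm:acc}(3) give
\[
a^{d-1}E^d=\vol\bigl(K_{E^\nu}+\Diff(B')\bigr)\geq v
\]
for a fixed $v>0$. But the boundary is at least $E/2$, so Lemma \ref{lem:mult} bounds $E^d$ from above. This contradicts $a\to0$.
\end{proof}

We keep this $\varepsilon$ for the rest of the paper.

\section{Pairs with a bounded polarization}

The passage from effective birationality to a bounded family of log smooth models follows the pattern of \cite{HMX13,HMX14}.

\begin{proposition}\label{pro:polarized}
Fix $T>0$. Let $(X,B)$ be a $\Q$-factorial Calabi--Yau $3$-fold pair with coefficients in $I$. Suppose that there is a big reduced divisor $D\geq\Supp B$ with $\tau(D)\leq T$. Then the index of $(X,B)$ is bounded.
\end{proposition}

\begin{proof}
Let $Y\to X$ be a log resolution of $(X,D)$, and let $K_Y+B_Y$ be the pullback of $K_X+B$. Let $\Gamma$ be the reduced sum of the strict transform of $D$ and the exceptional divisors. Then $B_Y$ is supported on $\Gamma$, and $B_Y\leq(1-\varepsilon)\Gamma$.

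\emph{Step 1: the volume of $D$ is bounded from below.}
We have $K_Y+\Gamma\sim_\Q G:=\Gamma-B_Y\geq\varepsilon\Gamma$, and $\Gamma$ is big. Run an MMP to a minimal model $(V,\Gamma_V)$. Then $P=K_V+\Gamma_V$ is nef and big, and $P^3=P^2\cdot G_V$. So some component $S$ of $\Gamma_V$ has $P^2\cdot S>0$. Therefore
\[
\vol(D)\geq\vol(K_X+D)\geq P^3\geq\varepsilon P^2\cdot S
=\varepsilon\vol\bigl(K_{S^\nu}+\Diff(\Gamma_V-S)\bigr).
\]
Theorem \ref{thm:acc}(3) gives a positive lower bound for the last term.

\emph{Step 2: degree bounds.}
By Proposition \ref{pro:birational}, $|K_X+bD|$ is birational for a bounded $b$. Choose $Y$ so that the moving part $|H|$ of this system is free. It defines a birational morphism $Y\to W_0\subseteq\PP^M$.

Put $\Gamma'=(1-\varepsilon/2)\Gamma$, and let $(V',\Gamma'_{V'})$ be a minimal model of $(Y,\Gamma')$ over $W_0$. Curves on which $K_{V'}+\Gamma'_{V'}$ is negative have $H$-degree at least $1$. So $K_{V'}+\Gamma'_{V'}+6H$ is nef by the length bound. Put $Q=K_{V'}+\Gamma'_{V'}+7H$. The divisors $Q$, $H$ and $Q-H$ are nef, and $K_Y+\Gamma'\sim_\Q\Gamma'-B_Y\geq\frac\varepsilon2\Gamma$. Hence
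\[
\tfrac{\varepsilon}{2}\,\Gamma\cdot H^2+7H^3\leq Q\cdot H^2\leq Q^3
\leq\vol\bigl((7b+1)D\bigr)\leq(7b+1)^3T^3.
\]
The third inequality follows by pushing $K_Y+\Gamma'+7H$ forward to $X$ and using $-K_X\sim_\Q B\geq0$.

Let $\Sigma_0\subset W_0$ be the divisorial part of the image of $\Gamma$. The degrees of $W_0$ and $\Sigma_0$ are bounded, and $M\leq H^3+2$. So the pairs $(W_0,\Sigma_0)$ form a bounded family.

\emph{Step 3: log smooth families.}
A log resolution of a geometric generic fiber spreads out over a finite cover of an open subset of the base. By Noetherian induction we get finitely many projective log smooth families over integral bases, whose strata have irreducible geometric fibers. Each $X$ is birational to a fiber $(W,\Sigma)$ of one of them. We take $\Sigma$ to contain the preimage of $\Sigma_0$ and the exceptional divisors over $W_0$. Then $\Sigma$ contains every prime divisor of $W$ that is exceptional over $X$ or is a component of $D$.

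The crepant sub-boundary $B_W$ is supported on $\Sigma$, and $B_W\leq(1-\varepsilon)\Sigma$. If a prime divisor $E$ of $X$ is exceptional over $W$, then
\[
1\geq A_{X,B}(E)\geq A_{W,\Sigma}(E)+\varepsilon\ord_E\Sigma.
\]
Here $A_{W,\Sigma}(E)$ is a nonnegative integer, and it is at least $2$ if $\ord_E\Sigma=0$. So $A_{W,\Sigma}(E)=0$ and $\ord_E\Sigma\leq1/\varepsilon$.

Thus $E$ is monomial for $\Sigma$, with bounded weights. All such divisors can be extracted by finitely many blow-ups of strata, performed in the families. After these blow-ups, $W\dashrightarrow X$ extracts no divisor.

\emph{Step 4: the coefficients form a finite set.}
There are finitely many choices for the family and for the set of components of $\Sigma$ that are exceptional over $X$. Fix one choice. Each pair $(X,B)$ gives a vector of coefficients on the remaining components of $\Sigma$.

Suppose that the vector of $(X',B')$ dominates that of $(X,B)$. Numerical triviality is constant in a smooth projective family. So we can transport the crepant sub-boundary of $(X',B')$ to $W$ and get a divisor numerically equivalent to $B_W$. The difference pushes forward to an effective numerically trivial divisor on $X$, so the two vectors agree. The vectors therefore form an antichain in a finite power of the DCC set $I\cup\{0\}$. Such an antichain is finite.

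\emph{Step 5: the index.}
Fix the coefficient vector as well. Let $\Delta_W$ be the strict transform of $B$ plus $1-\varepsilon$ times the sum of the divisors exceptional over $X$. This defines one klt boundary on the whole family.

On a fiber that comes from one of our pairs, $K_W+\Delta_W\equiv\Delta_W-B_W$. The right side is effective and supported on $\Sigma$, so the same numerical equivalence holds on the geometric generic fiber. By Theorem \ref{thm:wit}, some integral multiple $N(K+\Delta)$ has a nonzero section there. By semicontinuity it has one on every fiber.

Pushing forward to $X$, we see that $N(K_X+B)$ is linearly equivalent to an effective divisor. That divisor is numerically trivial, so it is zero.
\end{proof}

\begin{corollary}\label{cor:lowdim}
Let $(X,B)$ be a $\Q$-factorial Calabi--Yau $3$-fold pair with coefficients in $I$. Suppose that $B$ is big, or that $B$ is relatively ample for a contraction onto a curve. Then the index is bounded.
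\end{corollary}

\begin{proof}
If $B$ is big, apply Lemma \ref{lem:mult}(1) and Proposition \ref{pro:polarized} with $D=\Supp B\leq B/\delta$.

Otherwise let $F_x$ be the fiber through a very general point $x$. Then $B+tF_x$ is big for all $t>0$. Given $0\leq G\sim_\Q B+F_x$, write $G=cF_x+G'$ with $F_x\not\subseteq\Supp G'$. If $c>1$, then $2B\sim_\Q B+(c-1)F_x+G'$ is big. So $c\leq1$, and Lemma \ref{lem:mult}(2) gives
\[
\mult_xG\leq1+\mult_x(G'|_{F_x})\leq1+C.
\]
Apply Proposition \ref{pro:polarized} with $D=\Supp B+F_x\leq(B+F_x)/\delta$.
\end{proof}

\section{The base of a conic bundle}

We use two further results. The first is Kawamata--Viehweg vanishing on surfaces of del Pezzo type for $p>5$ \cite[Theorem 1.1]{ABL22}. It says that $H^i(S,\OO_S(G))=0$ for $i>0$ if $G$ is a Weil divisor, $(S,\Delta)$ is klt and $G-(K_S+\Delta)$ is nef and big.

The second concerns a $\Q$-factorial plt $3$-fold pair $(Y,S)$ with $S$ prime. The surface $S$ is normal. For each Weil divisor $L$, the sheaf $\OO_Y(L)$ is Cohen--Macaulay, and there is an exact sequence
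\begin{equation}\label{eqn:restriction}
0\to\OO_Y(L-S)\to\OO_Y(L)\to\OO_S(G_L)\to0.
\end{equation}
Here $G_L$ is a Weil divisor with $G_L\sim_\Q L|_S-\Delta_L$ and $0\leq\Delta_L\leq\Diff_S(0)$. See \cite[Theorems 3 and 19, Lemma 5]{BK23}, and \cite[Section 3.1]{Jia26} for this formulation.

The proof below combines the plt blow-up method of \cite{HW19,BK23} with a splitting argument in the style of \cite{Kov00}.

\begin{theorem}\label{thm:base}
Let $X$ be a projective $\Q$-factorial klt $3$-fold, and let $X\to Z$ be a Mori fiber space onto a surface. Then $Z$ is klt.
\end{theorem}

\begin{proof}
The surface $Z$ is $\Q$-factorial. Fix a closed point $z\in Z$. By \cite[Proposition 2.15]{GNT19} there are a projective model $g\colon Y\to Z$ birational to $X$ and a $\Q$-factorial plt pair $(Y,\Delta)$ such that
\begin{enumerate}
\item $S:=\lfloor\Delta\rfloor=g^{-1}(z)_{\mathrm{red}}$, and
\item $-(K_Y+\Delta)$ is $g$-ample and $-S$ is $g$-nef.
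\end{enumerate}
We may take $\Delta$ rational. Adjunction gives a klt log del Pezzo pair $(S,\Delta_S)$. After shrinking $Z$ around $z$, write $g^*K_Z=L+cS$ with $L$ integral and $0\leq c<1$. Then $g_*\OO_Y(L)=\omega_Z$.

For $j\geq0$ the divisor $(L-jS)|_S$ is nef. So $G_{L-jS}-(K_S+\Delta_S-\Delta_{L-jS})$ is ample, and $H^1(S,\OO_S(G_{L-jS}))=0$. By \eqref{eqn:restriction} and induction,
\[
H^1\bigl(Y,\OO_Y(L)/\OO_Y(L-jS)\bigr)=0\qquad\text{for all }j\geq0.
\]
The subsheaves $\OO_Y(L-jS)$ are cofinal with the subsheaves $\m_z^i\OO_Y(L)$. The theorem on formal functions gives $R^1g_*\OO_Y(L)=0$ near $z$. Consequently
\begin{equation}\label{eqn:inj}
H^2_z(\omega_Z)\longrightarrow H^2_z\bigl(Rg_*\OO_Y(L)\bigr)\quad\text{is injective.}
\end{equation}

Let $\rho\colon\tilde Z\to Z$ be a log resolution, and let $\pi\colon Y'\to Y$ be a resolution that maps to $\tilde Z$. Put $L'=\lfloor\pi^*g^*K_Z\rfloor$. Since $\OO_Y(L)$ is Cohen--Macaulay, the Grothendieck dual of the natural map $\alpha\colon\OO_Y(L)\to R\pi_*\OO_{Y'}(L')$ is
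\[
R\pi_*\OO_{Y'}(K_{Y'}-L')\longrightarrow\OO_Y(K_Y-L).
\]
As $(Y,cS)$ is klt, we have $K_{Y'}-L'\geq\lfloor\pi^*(K_Y-L)\rfloor$. So the displayed map is an isomorphism on cohomology in degree $0$, and it has a right inverse. Therefore $\alpha$ has a left inverse.

Together with \eqref{eqn:inj}, this shows that $H^2_z(\omega_Z)$ injects into $H^2_z(R(g\pi)_*\OO_{Y'}(L'))$. That map factors through
\[
H^2_z(\omega_Z)\longrightarrow H^2_z\bigl(R\rho_*\OO_{\tilde Z}(\lfloor\rho^*K_Z\rfloor)\bigr),
\]
which is therefore injective too. By local duality, $\rho_*\OO_{\tilde Z}(\lceil K_{\tilde Z}-\rho^*K_Z\rceil)\to\OO_Z$ is surjective at $z$. This says that $Z$ is klt at $z$.
\end{proof}

\section{Calabi--Yau pairs on conic bundles}\label{sec:conic}

In this section $I$ is \emph{finite}. We let $(X,B)$ be a $\Q$-factorial Calabi--Yau $3$-fold pair with coefficients in $I$, and $f\colon X\to Z$ a $K_X$-Mori fiber space onto a surface.

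Then $B$ is $f$-ample, and $Z$ is $\Q$-factorial and klt. No divisor on $X$ maps to a point, and exactly one prime divisor lies over each curve of $Z$. The generic fiber is a smooth conic, since $p>2$. The degree of $\Supp B$ on it is at most
\[
n:=\lceil2/\delta\rceil.
\]

\subsection{Pencils on the base}

\begin{lemma}\label{lem:threshold}
Let $w$ be a divisor over $X$ whose valuation restricts to $\mu\ord_\sigma$ on $k(Z)$, where $\sigma$ is a divisor over $Z$. Then $A_{X,B}(w)\geq\varepsilon\mu/n$. In particular, for every curve $E\subset Z$ the multiplicity of $f^*E$ is at most $n/\varepsilon$.
\end{lemma}

\begin{proof}
Diagonalize the generic conic over the valuation ring of $\sigma$. This gives a regular model whose special fiber is a reduced conic. If the special fiber is singular, blow up its singular point. The new component has multiplicity $2$.

We then reach a log resolution by blowing up points on the strict transform of the horizontal part of $B$. The multiplicity of each new component equals the multiplicity of the special fiber at the center. This is at most the intersection number of the special fiber with the reduced horizontal part, hence at most $n$.

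On this log resolution the crepant sub-boundary has coefficients at most $1-\varepsilon$. So it stays sub-log canonical after we add $\varepsilon/n$ times the special fiber.
\end{proof}

\begin{lemma}\label{lem:pencil}
Let $F_1\sim F_2$ be effective Weil divisors on $Z$ that meet and have no common component. Then $F_1^2\geq\varepsilon/(2n)$.
\end{lemma}

\begin{proof}
Let $F$ be a general member of the pencil. Let $Z_1$ and $X_1$ be the normalized graphs of the induced maps from $Z$ and $X$ to $\PP^1$. On both we write $F'$ for a general fiber over $\PP^1$.

The pullback of $F$ to $Z_1$ is $F'+\sum m_i\sigma_i$. There is at least one exceptional curve $\sigma_i$, and $m_i\geq0$ and $\sigma_i\cdot F'\geq1$ for all $i$. Thus
\[
F^2=\sum m_i\,\sigma_i\cdot F'\geq m_1.
\]

Choose a prime divisor $w\subset X_1$ that dominates $\sigma_1$, with multiplicity $\mu$. It is exceptional over $X$. Its center on $X$ is a curve, because $X_1\to X\times\PP^1$ is finite. Localize $X$ at the generic point of this curve, and use Mumford's intersection theory on the resulting normal surfaces.

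Let $w_j$ be the exceptional curves, and let $h_j$ be the degree of $H^0(w_j^\nu,\OO)$ over the residue field. Adjunction gives $(K_{X_1}+\sum_iw_i)\cdot w_j\geq-2h_j$. Also $F'\cdot w_j\geq h_j$, since $F'$ is Cartier and ample on $w_j$. Hence
\[
K_{X_1}+\sum w_j+2F'\equiv_X\sum\bigl(A_X(w_j)-2\ord_{w_j}f^*F\bigr)w_j
\]
is nef over $X$. The negativity lemma gives $A_X(w)\leq2\ord_wf^*F=2\mu m_1$. Since $A_{X,B}(w)\leq A_X(w)$, Lemma \ref{lem:threshold} gives $m_1\geq\varepsilon/(2n)$.
\end{proof}

\begin{lemma}\label{lem:lift}
Fix $d>0$. Suppose that $Z$ has a linear system $|H|$ without fixed components that defines a birational map, with $H^2\leq d$. Then the index of $(X,B)$ is bounded.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:lowdim} we may assume that $B$ is not big. Take $H$ general. Then $\Sigma=f^*H$ is a prime divisor, and $B+t\Sigma$ is big for all $t>0$. By Proposition \ref{pro:polarized} it is enough to bound $\tau_x(B+\Sigma)$ at a general point $x\in\Sigma$.

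Let $F$ be a general fiber of the ruling $\Sigma^\nu\to H^\nu$, and put $h=H^2$. Adjunction gives
\[
K_{\Sigma^\nu}+\Delta=(K_X+B+\Sigma)|_{\Sigma^\nu}\equiv hF,\qquad\Delta\geq B|_{\Sigma^\nu}.
\]

We check that the horizontal coefficients of $\Delta$ are at most $1-\varepsilon$. Let $S$ be a horizontal component of $B$. It gives a closed point of a smooth curve over $k(Z)$, so the differential of $S\to Z$ is generically nonzero. The system $|H|$ separates $1$-jets at general points. Hence the members whose pullback to $S$ is singular at a given general point have codimension at least $2$. A dimension count shows that $S|_\Sigma$ is reduced over the generic point of $H$. Over that point $X$ and $\Sigma$ are smooth, and distinct components of $B$ are disjoint. This proves the assertion.

Take the minimal resolution of $\Sigma^\nu$ and contract it to a $\PP^1$-bundle $\Sigma_0$ over $H^\nu$. The crepant transform $\Delta_0$ of $\Delta$ is effective, dominates the transform of $B|_{\Sigma^\nu}$, and has the same horizontal coefficients as $\Delta$.

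The pseudo-effective cone of $\Sigma_0$ is spanned by $F$ and a class $R$ with $R\cdot F=1$ and $R^2\leq0$. If $R^2<0$, there is a curve $\Theta\equiv eR$ with $e\geq1$, and
\[
he=(K_{\Sigma_0}+\Delta_0)\cdot\Theta\geq-2+\varepsilon e^2(-R^2).
\]
So $-R^2\leq(d+2)/\varepsilon$ in all cases. Write $-K_{\Sigma_0}\equiv2R+sF$. From $K_{\Sigma_0}^2\leq8$ we get $s\leq2+(d+2)/\varepsilon$.

Now let $0\leq G\sim_\Q B+\Sigma$, and write $G=c\Sigma+G'$ with $\Sigma\not\subseteq\Supp G'$. As $B$ is not big, $c\leq1$. The transform of $G'|_{\Sigma^\nu}$ on $\Sigma_0$ is contained in an effective divisor of class
\[
\Delta_0+hF\equiv2R+(s+2h)F.
\]
Such a divisor contains the fiber through $x$ with coefficient at most $s+2h$, and the remainder has degree $2$ on that fiber. Therefore $\mult_xG\leq3+s+2d$.
\end{proof}

\subsection{The canonical class of the base}
A divisor of degree zero on the generic conic is principal. So, by Lemma \ref{lem:threshold}, there are a bounded integer $N>0$ and a Weil divisor $T\equiv0$ on $Z$ such that $NB$ is integral and
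\begin{equation}\label{eqn:T}
N(K_X+B)\sim f^*T.
\end{equation}
It is enough to bound the order of $T$.

The next lemma is Witaszek's weak canonical bundle formula \cite[Theorem 1]{Wit21}, with control of the linear equivalence. The second case of the proof is his argument.

\begin{lemma}\label{lem:formula}
There are a finite purely inseparable morphism $g\colon Z'\to Z$ of degree $q\leq n$ from a normal surface, a rational number $\lambda\in[0,1-\varepsilon]$, and a bounded integer $M>0$ with the following properties. Put $K'=\frac1qg_*K_{Z'}$. Then $MN\lambda/q$ is an integer, and
\begin{equation}\label{eqn:formula}
MT\sim MN\bigl((1-\lambda)K_Z+\lambda K'\bigr)+R\qquad\text{with }R\geq0.
\end{equation}
If $\lambda=0$, then $Z'=Z$.
\end{lemma}

\begin{proof}
We may remove finitely many points of $Z$ whenever needed. So we may assume that $Z$ and its normal finite covers are smooth. We may also resolve singularities and contract curves over the generic points of curves of the base, as for surfaces.

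Let $X_0$ be the minimal resolution of $X$ in this sense. Its crepant boundary $B_0$ is effective, and $N(K_{X_0/Z}+B_0)$ is linearly equivalent to the pullback of $T-NK_Z$.

For a normal finite cover $Z_1\to Z$, let $X_1$ be the minimal resolution of the normalization of $X_0\times_ZZ_1$. The morphism $X_0\to Z$ is flat and Gorenstein, so its dualizing sheaf commutes with base change. Normalization and minimal resolution both contribute effective divisors. Hence
\begin{equation}\label{eqn:basechange}
K_{X_0/Z}|_{X_1}\sim K_{X_1/Z_1}+(\text{an effective vertical divisor}).
\end{equation}
Write $B$ on the geometric generic fiber as $\sum\beta_ix_i$ with distinct points $x_i$. Then $\sum\beta_i=2$.

\textbf{Case I:} $\beta_i\leq1$ for all $i$. Choose $Z_1$ of degree at most $n!$ so that all the $x_i$ are rational. Contract $X_1$ to a $\PP^1$-bundle $P\to Z_1$, with sections $S_i$ through the $x_i$. By \eqref{eqn:basechange}, the pullback of $T-NK_Z$ is linearly equivalent to
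\[
NK_{P/Z_1}+\sum N\beta_iS_i+(\text{an effective vertical divisor}).
\]

The integers $N\beta_i$ are at most $N$ and sum to $2N$. List the sections in order with these multiplicities, and pair the $l$-th entry with the $(l+N)$-th. This writes $\sum N\beta_iS_i$ as a sum of $N$ terms $S_i+S_j$ with $i\neq j$. Restriction to $S_i$ shows that $K_{P/Z_1}+S_i+S_j$ is the pullback of the effective divisor $S_i\cap S_j$.

So the pullback of $T-NK_Z$ to $Z_1$ is linearly equivalent to an effective divisor. Pushing forward gives \eqref{eqn:formula} with $Z'=Z$ and $\lambda=0$.

\textbf{Case II:} $\beta_1>1$. Only one point can have weight greater than $1$. So $x_1$ comes from a component $S$ of $B$ that is purely inseparable over $Z$. Let $q$ be its degree and $b$ its coefficient. Then $\beta_1=qb$, so $q>1$. Put $Z'=S^\nu$. Adjunction gives
\[
(K_{X_0/Z}+S)|_{Z'}\sim K_{Z'}-g^*K_Z+(\text{effective}).
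\]

Now take $Z_1=Z'$. The pullback of $S$ to $X_1$ is $qS_1$ plus an effective vertical divisor, where $S_1$ is a section. Since $(K_{X_1/Z'}+S_1)|_{S_1}\sim0$, formula \eqref{eqn:basechange} gives
\[
(qK_{X_0/Z}+S)|_{Z'}\sim(\text{effective}).
\]
We combine these two relations by means of the identity
\[
(q-1)(K_{X_0/Z}+bS)=(1-b)(qK_{X_0/Z}+S)+(qb-1)(K_{X_0/Z}+S).
\]
The divisor $B_0-bS$ restricts to an effective divisor on $Z'$, so
\[
(q-1)\,g^*(T-NK_Z)\sim N(qb-1)(K_{Z'}-g^*K_Z)+(\text{effective}).
\]
Pushing forward gives \eqref{eqn:formula} with $M=q(q-1)$ and $\lambda=(qb-1)/(q-1)$. Note that $0<\lambda<b\leq1-\varepsilon$.
\end{proof}

Here and below $Z'$ is the projective surface obtained by normalizing $Z$ in $k(Z')$. Since $g$ is purely inseparable, $g^*g_*=q$ on divisors. So $Z'$ is $\Q$-factorial, $g$ identifies the cones of curves of $Z'$ and $Z$, and $g^*K'=K_{Z'}$.

\begin{lemma}\label{lem:polarization}
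Suppose that $Z$ has no curve of negative self-intersection, and that $K_Z$ or $K_{Z'}$ is not nef. Then $Z$ has a birational linear system $|H|$ without fixed components such that $H^2$ is bounded.
\end{lemma}

\begin{proof}
Choose $Y\in\{Z,Z'\}$ with $K_Y$ not nef. A $K_Y$-negative extremal contraction cannot be birational. So either $\rho(Y)=1$ and $-K_Y$ is ample, or $\rho(Y)=2$ and $Y$ has a $\PP^1$-fibration.

In each case we construct an ample Weil divisor $L$ on $Y$ such that $L^2\geq1$ and $\tau_y(L)$ is bounded at a very general point $y$. Its pushforward $L_Z$ to $Z$ then has $L_Z^2\geq1$ and bounded $\tau(L_Z)$. We also check that
\begin{equation}\label{eqn:Kbound}
(2/\varepsilon)L_Z-K_Z\quad\text{is pseudo-effective.}
\end{equation}
By \eqref{eqn:formula}, this holds whenever $K'+2L_Z$ is nef.

\textbf{Case I:} $\rho(Y)=1$. Since $Z$ is klt, all exceptional curves over $Z$ are rational. The same is then true over $Z'$. The minimal resolution $\tilde Y$ is $\PP^2$ or is ruled. A ruling over an irrational curve would descend to $Y$, which is impossible. So $\tilde Y$ is rational.

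Put $c=\varepsilon/(2n^2)$. Applying Lemma \ref{lem:pencil} to pushforwards shows that every prime divisor $\Gamma$ on $Y$ with $\dim|\Gamma|>0$ satisfies $\Gamma^2\geq c$. In particular this holds for the image $F$ of a general line or a general fiber of $\tilde Y$. As $0<-K_Y\cdot F\leq3$, we get
\[
K_Y^2=(K_Y\cdot F)^2/F^2\leq9/c.
\]
Let $L=-mK_Y$, where $m$ is the least positive integer with $L^2\geq1$. Then $L^2\leq\max\{4,9/c\}$.

The class group of $Y$ is countable. So every curve $\Gamma$ through a very general point $y$ has $\dim|\Gamma|>0$. Let $\mu=\mult_y\Gamma$. The genus formula on $\tilde Y$ gives
\[
\mu(\mu-1)\leq\Gamma^2+K_Y\cdot\Gamma+2\leq\Gamma^2+2.
\]
Hence $\mu^2\leq2\Gamma^2+5\leq(2+5/c)\Gamma^2$. In Picard number one, $G\mapsto\sqrt{G^2}$ is additive on effective divisors. It follows that $\tau_y(L)^2\leq(2+5/c)L^2$.

If $Y=Z$, then \eqref{eqn:Kbound} is clear. If $Y=Z'$, then $K'+L_Z$ is nef.

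\textbf{Case II:} $\rho(Y)=2$. Let $F$ be a general fiber. The nef and pseudo-effective cones agree. They are spanned by $F$ and a class $R_0$ with $R_0^2=0$ and $R_0\cdot F=1$. Choose an integer $j$ such that
\[
L=-K_Y+jF\equiv2R_0+sF,\qquad1\leq s<2.
\]
Then $L$ is ample and $L^2\geq4$. Splitting off the fiber through $y$ gives $\tau_y(L)\leq s+2$.

Any $K_{Z'}$-negative extremal ray is spanned by a general fiber $F'$ of a $\PP^1$-fibration of $Z'$. This fiber lies in the smooth locus, so $K_{Z'}\cdot F'=-2$ and $g^*L_Z\cdot F'\geq1$. Thus $K'+2L_Z$ is nef, and \eqref{eqn:Kbound} holds.

In both cases, Proposition \ref{pro:birational} shows that $|K_Z+bL_Z|$ is birational for a bounded $b$. Its moving part $H$ is nef. By \eqref{eqn:Kbound}, $H^2\leq(b+2/\varepsilon)^2L_Z^2$, which is bounded.
\end{proof}

\section{Main Theorem}

We first finish the case of conic bundles.

\begin{theorem}\label{thm:conic}
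In the setting of Section \ref{sec:conic}, the index of $(X,B)$ is bounded.
\end{theorem}

\begin{proof}
We reduce to the case where $Z$ has no negative curve. Suppose that $E\subset Z$ has $E^2<0$. Choose an effective ample divisor $A$ and $t>0$ such that $A'=A+tE$ satisfies $A'\cdot E=0$. Then $A'$ is nef and big, and it is positive on all other curves. For small $s>0$ the pair $(X,B+sf^*A')$ is klt. So $A'$ is semiample by Theorem \ref{thm:wit}, and it defines a contraction $Z\to Z_1$ of $E$.

Run a $(K_X+B+sf^*E)$-MMP over $Z_1$. It contracts the divisor over $E$. Indeed, a nonzero effective divisor that maps to a point of $Z_1$ cannot be nef over $Z_1$, by the Hodge index theorem on a general hyperplane section. A further MMP for the canonical divisor over $Z_1$ gives a Mori fiber space over a surface, with smaller Picard number. After finitely many such steps, $Z$ has no negative curve.

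If $K_Z$ or $K_{Z'}$ is not nef, we conclude by Lemmas \ref{lem:polarization} and \ref{lem:lift}. So assume that both are nef. Since $T\equiv0$, formula \eqref{eqn:formula} gives
\[
R=0,\qquad K_Z\equiv0,\qquad K_{Z'}\equiv0.
\]
We use the classification of smooth surfaces with $K\equiv0$ in characteristic $p>3$ \cite{BM77}. They are K3, Enriques, abelian or hyperelliptic, and they satisfy $12K\sim0$.

\textbf{Case I:} $Z$ is not Du Val. It is klt by Theorem \ref{thm:base}. Proposition \ref{pro:eps}, applied to the product of $Z$ and an elliptic curve, shows that $Z$ is $\varepsilon$-lc. By Theorem \ref{thm:acc}(4), $Z$ has a very ample divisor of bounded degree. Lemma \ref{lem:lift} applies.

\textbf{Case II:} $Z$ is Du Val and its minimal resolution is a K3 or Enriques surface. There are at most $21$ exceptional curves, so a bounded multiple of $T$ is Cartier. Numerically trivial line bundles on these surfaces have order at most $2$. So $T$ has bounded order.

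\textbf{Case III:} $Z$ is Du Val and its minimal resolution is abelian or hyperelliptic. Then $Z$ is smooth and contains no rational curve. If $Z'$ were not Du Val, the canonical divisor of its minimal resolution would not be pseudo-effective. Then $Z'$, and hence $Z$, would be covered by rational curves. So $Z'$ is Du Val, and both $12K_Z$ and $12K_{Z'}$ are principal. Now \eqref{eqn:formula} with $R=0$ gives $12MT\sim0$.

In the last two cases, \eqref{eqn:T} bounds the index of $(X,B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After a small modification we may assume that $X$ is $\Q$-factorial. Let $S$ be a component of $B$, with coefficient $b>0$. A $(K_X+B-bS)$-MMP ends with a Mori fiber space $X'\to Z$ on which the transform of $S$ is relatively ample. The transform $B'$ of $B$ is then relatively ample too, and so is $-K_{X'}$. The pair $(X',B')$ has the same index as $(X,B)$.

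If $\dim Z\leq1$, the index is bounded by Corollary \ref{cor:lowdim}. In particular, $b$ lies in a fixed finite set. If $\dim Z=2$, then $b$ lies in a fixed finite set by Theorem \ref{thm:acc}(2), applied to the generic fiber.

As $S$ was arbitrary, we may replace $I$ by a finite subset. The remaining case $\dim Z=2$ is now Theorem \ref{thm:conic}. We take for $N$ a common multiple of the finitely many possible indices.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For (1), extract the given divisor and apply Theorem \ref{thm:main} with $I=\{1-a\}$.

For (2), let $X$ be the quotient and $B=\sum(1-1/e_i)B_i$ its branch divisor. The quotient map is tame, so $(X,B)$ is a Calabi--Yau pair, and $B\neq0$ by assumption. Apply Theorem \ref{thm:main} with $I=\{1-1/e\mid e\geq1\}$. A nowhere vanishing section of $N(K_X+B)$ pulls back to an invariant generator of $H^0(Y,NK_Y)$. Hence $m$ divides $N$.
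\end{proof}

\end{document}
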